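\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\prtl}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\hbar}
\newcommand{\Ssc}{\mathscr{S}}
\newcommand{\Lsc}{\mathscr{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}

\title[A short proof of the Van Vleck formula]{A short proof of the Van Vleck formula on Ehrenfest time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair proved that the Van Vleck approximation to the kernel of a semiclassical Schr\"odinger propagator remains valid on Ehrenfest time scales. His proof uses the Herman-Kluk parametrix and a stationary phase theorem for $\h$-dependent complex phases. We give a short proof which uses neither. The initial delta function is cut into wave packets somewhat wider than $\h^{1/2}$ in momentum. Each packet is propagated by perturbation theory around a quadratic Hamiltonian, and its value at a point is read off from the kernel of the quadratic propagator. The argument applies to the exact kernel, produces coefficients independent of $\h$, and covers a longer range of times.
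\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $H(t,z)$ be a real symbol, continuous in $t\in\RR$ and smooth in $z=(q,p)\in\RR^{2d}$, with principal part $H_0$ and $\h$-Weyl quantization $\hat H(t)$. We study the unitary propagator $\U_t$ defined by
\begin{equation}\label{schrod}
i\h\,\prtl_t\U_t=\hat H(t)\,\U_t,\qquad \U_0=I .
\end{equation}
Write $\kappa_t(z)=(q_t(z),p_t(z))$ for the Hamiltonian flow of $H_0$ starting at time $0$, and
\[
S(t,z)=\int_0^t \big(p_s\cdot\dot q_s-H_0(s,q_s,p_s)\big)\,ds
\]
for the action. Van Vleck's formula \cite{VV} predicts that, away from caustics, the kernel of $\U_t$ at $(x,y)$ is close to
\begin{equation}\label{VV}
\frac1{(2\pi\h)^{d/2}}\sum_{\eta\,:\,q_t(y,\eta)=x} e^{\frac i\h S_\eta-i\frac\pi2\theta_\eta}\Big|\det\frac{\prtl^2S_\eta}{\prtl x\prtl y}\Big|^{1/2}.
\end{equation}
Here $S_\eta=S(t,y,\eta)$ is viewed as a function of the endpoints of the path, and $\theta_\eta\in\frac12\mathbb Z$ is the Maslov index. The existing justifications of \eqref{VV} represent the kernel by oscillatory integrals and then apply stationary phase.
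\begin{itemize}
\item \textbf{Bounded times.} One can use Maslov's canonical operator \cite{MF}, Fourier integral operators with real or complex phase \cite{Mei}, \cite{LS}, or a superposition of propagated Gaussians, as Bily and Robert do in \cite{BilyRobert}.
\item \textbf{Ehrenfest times.} Blair \cite{Blair} allows the derivative of $\kappa_t$ to be as large as a small power of $\h^{-1}$, which for an unstable flow means $|t|\le c|\log\h|$. He starts from Robert's long time version \cite{Robert} of the Herman-Kluk approximation (see also \cite{SR}) and composes it with a momentum cutoff. He then estimates the inverse of the $2d\times2d$ Hessian of its complex phase, and applies a stationary phase theorem for $\h$-dependent phases, proved for this purpose.
\end{itemize}
Our aim is to prove the main result of \cite{Blair}, Theorem 1.2 there, in a simpler way. Besides the existence of $\U_t$, we take for granted only the basic Weyl calculus and the classical formulas for quadratic Hamiltonians. These are stated in \S\ref{SS:prelim}.

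\subsection{Wave packets of intermediate width}
Cut the delta function at $y$ into pieces with momentum support in balls of radius $\h^{1/2}R$, where $R\gg1$. In units of $\h^{1/2}$, each piece has width $R$ in momentum and $1/R$ in position. If $R$ is not too large, the piece follows one trajectory, and its evolution is that of a quadratic Hamiltonian up to a series of small corrections. If $R$ is not too small, the quadratic propagator acts on the piece almost as a Fourier transform, and so reproduces its momentum cutoff in position space. A piece centered on a path from $y$ to $x$ then contributes one term of \eqref{VV}, and the other pieces are negligible at $x$. No integral over trajectories remains to be evaluated. The hypothesis \eqref{mainhyp} below says exactly that there is room to choose $R$.

The individual tools are old. Lemma \ref{L:expansion} is the wave packet expansion of Hepp \cite{Hepp} and Hagedorn \cite{Hagedorn}, carried to logarithmic times by Combescure and Robert \cite{CR97} and by Hagedorn and Joye \cite{HJ}. Lemma \ref{L:apriori} is a crude Egorov argument of the kind in \cite{BouzouinaRobert}. The expansion of a quadratic exponential in \S\ref{SS:cell} is the device behind \cite[Lemma 7.7.3]{Hormander}, and Lemma \ref{L:newton} is a version of the contraction argument in \cite[\S3.3]{Blair}. The closest earlier approach is that of \cite{BilyRobert}, and a remark in \cite{Blair} suggests combining it with the stationary phase theorem proved there. Metaplectic operators are also used to pass between wave packets and Lagrangian states in \cite{SVT}. The contribution of this note is the choice of decomposition, which lets these tools suffice.

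\subsection{The Van Vleck formula on Ehrenfest time scales}
We work under the four assumptions of \cite{Blair}.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} \textbf{The Hamiltonian.} There are real symbols $H_j(t,z)$, independent of $\h$, with $|\prtl_z^\gamma H_j|\lesssim_{j,\gamma}1$ for $|\gamma|\ge(2-j)_+$, such that for all $N\ge1$ and all $\gamma$,
\[
\Big|\prtl_z^\gamma\Big(H-\sum_{j\le N}\h^jH_j\Big)\Big|\lesssim_{N,\gamma}\h^{N+1}.
\]
These bounds are uniform in $t$, $z$ and $\h\in(0,1]$.

\item\label{A2} \textbf{The flow.} There is an even function $\omega(t)\ge1$, nondecreasing for $t>0$, with $|t|\lesssim\omega(t)$ and
\[
|\prtl_z^\gamma\kappa_t(z)|\lesssim_\gamma\omega(t)^{|\gamma|},\qquad|\gamma|\ge1 .
\]

\item\label{A3} \textbf{The cutoff.} $\widehat\Theta=\Theta(\h D)$, where $\Theta\in C_c^\infty(\RR^d)$ is independent of $\h$.

\item\label{A4} \textbf{Distance from caustics.} At the time $t$ and the point $y$ under consideration,
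\[
\Big\|\Big(\frac{\prtl q_t}{\prtl p}(y,p)\Big)^{-1}\Big\|\lesssim\h^{-\delta}\quad\text{for all }p\in\Omega:=\supp\Theta+B(0,\h^\rho).
\]
We set $\widetilde\Xi_t(x,y)=\{p\in\Omega:q_t(y,p)=x\}$.
\end{enumerate}

\begin{theorem}\label{T:main}
Assume \ref{A1}--\ref{A3}. Let $\lambda,\delta\ge0$ satisfy
\begin{equation}\label{mainhyp}
3\delta+11\lambda<1 .
\end{equation}
Suppose that $\omega(t)\le\h^{-\lambda}$ and that \ref{A4} holds with $\rho=\delta+5\lambda$. Let $L_t$ be the kernel of $\U_t\circ\widehat\Theta$, and let $x\in\RR^d$. Then $\widetilde\Xi_t(x,y)$ is finite. If it is empty, then $|L_t(x,y)|\lesssim_N\h^N$ for every $N$. Otherwise, for every $N$,
\begin{multline}\label{mainest}
\Big|L_t(x,y)-\frac1{(2\pi\h)^{d/2}}\sum_{\eta\in\widetilde\Xi_t(x,y)}e^{\frac i\h S_\eta-i\frac\pi2\theta_\eta}\Big|\det\frac{\prtl^2S_\eta}{\prtl x\prtl y}\Big|^{1/2}\sum_{k=0}^{N-1}\h^kb_k(t,y,\eta)\Big|\\
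\lesssim_N\h^{N(1-3\delta-11\lambda)-\frac d2}\sum_{\eta\in\widetilde\Xi_t(x,y)}\Big|\det\frac{\prtl^2S_\eta}{\prtl x\prtl y}\Big|^{1/2}.
\end{multline}
The functions $b_k$ do not depend on $\h$, and at these points
\begin{equation}\label{bk}
b_0(t,y,\eta)=\Theta(\eta)\exp\Big(-i\int_0^tH_1(s,\kappa_s(y,\eta))\,ds\Big),\qquad |b_k(t,y,\eta)|\lesssim_k\h^{-k(3\delta+11\lambda)} .
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}[label=\textbf{\arabic*}.]
\item Theorem 1.2 of \cite{Blair} assumes $6\delta+24\lambda<1$, with the same $\rho$. It asserts these conclusions, with $12\lambda$ in place of $11\lambda$ and with coefficients $b_{\h,k}$ that may depend on $\h$, for the kernel of some operator $\V_t$ with $\|\U_t\circ\widehat\Theta-\V_t\|_{L^2\to L^2}=O(\h^\infty)$. It follows from Theorem \ref{T:main} by taking $\V_t=\U_t\circ\widehat\Theta$ and $b_{\h,k}=b_k$.
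\item If $\delta=0$ and $\omega(t)=e^{\Lambda|t|}$, the theorem covers $|t|\le c\Lambda^{-1}|\log\h|$ for any $c<\frac1{11}$, compared with $c<\frac1{24}$ in \cite{Blair}. We do not claim that \eqref{mainhyp} is sharp.
\item The general stationary phase result \cite[Theorem 1.1]{Blair} is neither used nor reproved here.
\end{enumerate}

\subsection{Notation}
Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $d,\lambda,\delta,\Theta$, on the constants in \ref{A1}--\ref{A4}, and on indices such as orders of expansion. They never depend on $\h$, $t$, $x$, $y$ or $\eta$. We write $O(\h^\infty)$ for a quantity which is $O(\h^N)$ for all $N$. Also $D=-i\prtl$, $\hat f(\xi)=\int e^{-iv\cdot\xi}f(v)\,dv$, and $\Ssc$ is the Schwartz space of $\RR^d$.

\section{Wave packet asymptotics along one trajectory}\label{S:packets}

\subsection{Standard facts}\label{SS:prelim}
Under \ref{A1}, $\U_t$ is an isomorphism of $\Ssc$, and data in $\Ssc$ give solutions which are $C^1$ in time with values in $\Ssc$; see \cite[Theorem 1.2]{MR}.

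Let $w=(v,\xi)\in\RR^{2d}$, and let $\Op$ denote Weyl quantization with Planck constant $1$. For integers $k,m\ge0$, let $\Sigma^k$ be the class of symbols with $|\prtl^\gamma a(w)|\le C_\gamma(1+|w|)^k$ for all $\gamma$, and put
\[
\|f\|_m=\sum_{|\alpha|\le m}\|\Op(w^\alpha)f\|_{L^2}.
\]
This norm is equivalent to $\sum_{|\alpha|+|\beta|\le m}\|v^\alpha D^\beta f\|_{L^2}$, so $\|f\|_{L^\infty}\lesssim\|f\|_d$. We need two facts from the Weyl calculus \cite[Chapters 4 and 8]{Zworski}. In both, each bound is a constant times a product of seminorms of the data.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $a\in\Sigma^k$, then $\|\Op(a)f\|_m\lesssim\|f\|_{m+k}$.
\item\label{W2} Suppose the derivatives of order $n$ of $a$ and $b$ lie in $\Sigma^0$ and $\Sigma^k$ respectively, and write $i[\Op(a),\Op(b)]=\Op(c)$. If $n=1$, then $c\in\Sigma^k$. If $n=2$, then $c-\{a,b\}\in\Sigma^k$, where $\{a,b\}=\prtl_\xi a\cdot\prtl_vb-\prtl_va\cdot\prtl_\xi b$.
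\end{enumerate}
The second fact is the composition formula with Taylor remainder of order $n$, which involves only the $n$-th derivatives of the two symbols.

Next let $Q_s$ be a continuous family of real quadratic forms on $\RR^{2d}$. Let $F_s$ be its linear Hamiltonian flow and $M_s$ the unitary propagator of $\Op(Q_s)$. Then
\begin{equation}\label{egorov}
\Op(a)M_s=M_s\Op(a\circ F_s).
\end{equation}
Write $F_s=\left[\begin{smallmatrix}A_s&B_s\\ C_s&D_s\end{smallmatrix}\right]$. If $B_t$ is invertible, then $\Gamma=B_t^{-1}A_t$ and $\Gamma'=D_tB_t^{-1}$ are real symmetric, and for $f\in\Ssc$
\begin{equation}\label{mehler}
M_tf(X)=\frac{e^{-i\frac\pi2\theta}\,e^{\frac i2\Gamma'X\cdot X}}{(2\pi)^{d/2}|\det B_t|^{1/2}}\int e^{-i(B_t^{-1}X)\cdot v}\,e^{\frac i2\Gamma v\cdot v}f(v)\,dv ,
\end{equation}
where $\theta\in\frac12\mathbb Z$ is the Maslov index of the path $s\mapsto F_s$ from $0$ to $t$. See \cite[Chapter 4]{Folland} and \cite{RS}. When $F_s=d\kappa_s(y,\eta)$, this index is the $\theta_\eta$ of Theorem \ref{T:main}.

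\begin{remark}
Only $\theta$ modulo $4$ matters, and \eqref{mehler} fixes the convention. It agrees with the convention of \cite[\S3.4]{Blair}, where $\theta_\eta$ is defined through the branches of two square roots depending only on $(F_s)$. Indeed, the Herman-Kluk formula is exact for quadratic Hamiltonians \cite[\S2]{Robert}. Evaluating its Gaussian integral at $x=y=0$ and comparing with \eqref{mehler} gives the defining relation in \cite{Blair}.
\end{remark}

\subsection{The moving frame}\label{SS:frame}
For the rest of this section, assume \ref{A1}--\ref{A3} and $\omega:=\omega(t)\le\h^{-\lambda}$. All time variables range over $[-|t|,|t|]$, an interval of length $O(\omega)$. Fix any $z_0=(y,\eta)$, write $z_s=(q_s,p_s)=\kappa_s(z_0)$, and define unitary operators
\begin{equation}\label{Tdef}
T_sf(x)=\h^{-\frac d4}e^{-i\beta_s}e^{\frac i\h(S(s,z_0)+p_s\cdot(x-q_s))}f\Big(\frac{x-q_s}{\sqrt\h}\Big),\qquad\beta_s=\int_0^sH_1(\sigma,z_\sigma)\,d\sigma .
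\end{equation}
A change of variables gives $T_s^{-1}\hat H(s)T_s=\Op(H(s,z_s+\sqrt\h w))$, and Hamilton's equations give
\[
T_s^{-1}(i\h\,\prtl_sT_s)=\Op\big(H_0(s,z_s)+\sqrt\h\,\prtl_zH_0(s,z_s)\cdot w+\h H_1(s,z_s)\big).
\]
Hence $W_s:=T_s^{-1}\U_sT_0$ is the propagator of
\begin{equation}\label{frameeq}
i\prtl_su=\Op(G_s)u,\qquad G_s=G^0_s+G^1_s,
\end{equation}
where
\begin{align*}
G^0_s(w)&=\h^{-1}\big(H_0(s,z_s+\sqrt\h w)-H_0(s,z_s)-\sqrt\h\,\prtl_zH_0(s,z_s)\cdot w\big),\\
G^1_s(w)&=\h^{-1}(H-H_0)(s,z_s+\sqrt\h w)-H_1(s,z_s).
\end{align*}
By \ref{A1}, the second derivatives of $G^0_s$ and the first derivatives of $G^1_s$ are bounded in $\Sigma^0$.

The following crude bound lets us estimate errors pointwise.

\begin{lemma}\label{L:apriori}
For each $m$ there is $C_m$ such that every solution of \eqref{frameeq} with values in $\Ssc$ satisfies $\|u(\tau)\|_m\lesssim\h^{-C_m}\|u(\sigma)\|_m$ for all $|\sigma|,|\tau|\le|t|$.
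\end{lemma}

\begin{proof}
We induct on $m$. The case $m=0$ is unitarity. Call a family of symbols \emph{tame} in $\Sigma^k$ if each of its seminorms is $O(\h^{-C})$ for some $C$.

The Hamiltonian flow of $G^0_s$ is $k_s(w)=\h^{-1/2}(\kappa_s(z_0+\sqrt\h w)-z_s)$. It fixes the origin, and $dk_s$ is tame in $\Sigma^0$ by \ref{A2}. The entries of the inverse of a symplectic matrix are, up to sign, entries of that matrix. Differentiating $d(k_s^{-1})=(dk_s)^{-1}\circ k_s^{-1}$ repeatedly thus shows that $d(k_s^{-1})$ is also tame in $\Sigma^0$. Consequently, for $|\alpha|\le m$, the symbol
\[
a_s=(k_\tau\circ k_s^{-1})^\alpha
\]
is tame in $\Sigma^m$, and its first derivatives are tame in $\Sigma^{m-1}$. Moreover $a_\tau=w^\alpha$ and $\prtl_sa_s+\{G^0_s,a_s\}=0$. By \ref{W2}, applied to $G^0_s$ with $n=2$ and to $G^1_s$ with $n=1$,
\[
(i\prtl_s-\Op(G_s))\Op(a_s)u=i\big(\Op(\prtl_sa_s)+i[\Op(G_s),\Op(a_s)]\big)u=i\Op(c_s)u
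\]
with $c_s$ tame in $\Sigma^{m-1}$. Duhamel's formula, unitarity and \ref{W1} now give, for some $C$,
\[
\|\Op(w^\alpha)u(\tau)\|_{L^2}\lesssim\h^{-C}\Big(\|u(\sigma)\|_m+\omega\sup_{|s|\le|t|}\|u(s)\|_{m-1}\Big).
\]
The induction hypothesis completes the proof.
\end{proof}

\subsection{Perturbation of the quadratic evolution}
Let $Q_s(w)=\frac12\prtl_z^2H_0(s,z_s)w\cdot w$. Its flow is $F_s=d\kappa_s(z_0)$, so $\|F_s\|\lesssim\omega$. By \eqref{egorov}, its propagator satisfies
\begin{equation}\label{Mbound}
\|M_sf\|_m\lesssim\omega^m\|f\|_m .
\end{equation}

\begin{lemma}\label{L:expansion}
There are operators $P_0=\Theta(\eta),P_1,P_2,\dots$, independent of $\h$, of the form
\begin{equation}\label{Pform}
P_j=\sum_{\substack{|\alpha|+|\beta|\le3j\\|\alpha|+|\beta|\equiv j\ (\mathrm{mod}\ 2)}}c_{j\alpha\beta}\,v^\alpha D^\beta,\qquad|c_{j\alpha\beta}|\lesssim_j\omega^{4j},
\end{equation}
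and a constant $C$, such that for all $n\ge1$ and $f\in\Ssc$,
\begin{equation}\label{expansion}
\Big\|W_t\,\Theta(\eta+\sqrt\h D)f-\sum_{j<n}\h^{j/2}M_tP_jf\Big\|_{L^\infty}\lesssim_n\h^{-C}(\h^{1/2}\omega^4)^n\|f\|_{3n+d}.
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge1$, Taylor's formula gives
\begin{equation}\label{Gtaylor}
G_s=Q_s+\sum_{1\le k<n}\h^{k/2}g_{k,s}+\h^{n/2}e_{n,s},\qquad g_{k,s}(w)=\sum_{2l+|\alpha|=k+2}\prtl_z^\alpha H_l(s,z_s)\frac{w^\alpha}{\alpha!}.
\end{equation}
Here each $H_l$ with $2l<n+2$ is expanded with a remainder of order $n+2-2l$, and the rest of $\h^{-1}H$ is $O(\h^{n/2})$ in $\Sigma^0$. Only derivatives controlled by \ref{A1} occur. So $e_{n,s}$ is bounded in $\Sigma^{n+2}$, and $g_{k,s}$ is a polynomial of degree at most $k+2$, with the parity of $k$ and with bounded coefficients.

Define $P_j(s)$ recursively by
\begin{equation}\label{Prec}
i\prtl_sP_j(s)=\sum_{k=1}^j\Op(g_{k,s}\circ F_s)P_{j-k}(s),\qquad P_j(0)=\sum_{|\alpha|=j}\prtl^\alpha\Theta(\eta)\frac{D^\alpha}{\alpha!},
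\end{equation}
and let $P_j=P_j(t)$. By induction, each $P_j(s)$ has the form \eqref{Pform}. Indeed, commuting $v$ past $D$ lowers degrees by two, so the $k$-th term in \eqref{Prec} has the parity of $j$ and degree at most $k+2+3(j-k)\le3j$. Its coefficients are $O(\omega^{k+2+4(j-k)})=O(\omega^{4j-1})$, and integration in $s$ costs one more factor of $\omega$.

Put $u_n(s)=\sum_{j<n}\h^{j/2}M_sP_j(s)f$. By \eqref{egorov}, \eqref{Gtaylor} and \eqref{Prec},
\[
(i\prtl_s-\Op(G_s))u_n=-\h^{n/2}\sum_{j<n}\Op(e_{n-j,s})M_sP_j(s)f .
\]
By \ref{W1}, \eqref{Mbound} and \eqref{Pform}, the $j$-th summand has $\|\cdot\|_d$ norm at most a constant times
\[
\omega^{n-j+2+d}\,\omega^{4j}\|f\|_{n+2j+2+d}\lesssim\omega^{4n-1+d}\|f\|_{3n+d}.
\]
Taylor's formula for $\Theta$ and \ref{W1} also give $\|\Theta(\eta+\sqrt\h D)f-u_n(0)\|_d\lesssim\h^{n/2}\|f\|_{n+d}$. Duhamel's formula and Lemma \ref{L:apriori} with $m=d$ then yield
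\[
\|W_t\,\Theta(\eta+\sqrt\h D)f-u_n(t)\|_d\lesssim\h^{-C_d}\,\h^{n/2}\omega^{4n+d}\|f\|_{3n+d}.
\]
This proves \eqref{expansion} with $C=C_d+\lambda d$.
\end{proof}

\section{The Van Vleck formula}\label{S:VV}

We now assume the hypotheses of Theorem \ref{T:main} and fix $x$. Set
\[
\veps=\tfrac18(1-3\delta-11\lambda)>0,\qquad R=\h^{-\frac12(\delta+\lambda)-\veps},\qquad r=\h^{1/2}R .
\]
These choices give
\begin{equation}\label{scales}
\h^{\frac12-4\lambda}R^3=\h^\veps,\qquad\h^{-\delta-\lambda}R^{-2}=\h^{2\veps},\qquad r=\h^{\rho+3\veps}.
\end{equation}
For $\eta\in\Omega$, let $B_t=\frac{\prtl q_t}{\prtl p}(y,\eta)$. By \ref{A2} and \ref{A4},
\begin{equation}\label{detB}
\h^{\lambda d/2}\lesssim|\det B_t|^{-1/2}\lesssim\h^{-\delta d/2}.
\end{equation}
We denote by
\[
\eta^*=\eta+B_t^{-1}(x-q_t(y,\eta))
\]
the solution of the linearization at $\eta$ of the equation $q_t(y,p)=x$.

\subsection{Reduction to a single momentum cell}\label{SS:reduction}
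For $\phi\in C_c^\infty(\RR^d)$, define
\[
\psi_\phi(x')=\frac1{(2\pi\h)^d}\int e^{\frac i\h p\cdot(x'-y)}\phi(p)\,dp,\qquad L[\phi]=(\U_t\widehat\Theta\psi_\phi)(x).
\]
The kernel of $\widehat\Theta$ at $(x',y)$ is $\psi_\Theta(x')$, which is a smooth function of $y$ with values in $\Ssc$. Hence $L_t$ is smooth and $L_t(x,y)=(\U_t\psi_\Theta)(x)$. As $\widehat\Theta\psi_\phi=\psi_{\Theta\phi}$, we have $L_t(x,y)=L[\phi]$ whenever $\phi=1$ on $\supp\Theta$.

The following proposition, proved in \S\ref{SS:cell}, evaluates the contribution of one cell.

\begin{proposition}\label{P:cell}
Let $\eta\in\Omega$, and let $\phi\in C_c^\infty(B(\eta,5r))$ satisfy $|\prtl^\alpha\phi|\lesssim_\alpha r^{-|\alpha|}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\eta^*\notin\supp\phi$, then $L[\phi]=O(\h^\infty)$.
\item If $q_t(y,\eta)=x$ and $\phi=1$ near $\eta$, then for every $N$
\[
L[\phi]=\frac{e^{\frac i\h S_\eta-i\frac\pi2\theta_\eta}}{(2\pi\h)^{d/2}|\det B_t|^{1/2}}\Big(\sum_{k<N}\h^kb_k(t,y,\eta)+O(\h^{8\veps N})\Big),
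\]
where the $b_k$ are independent of $\h$ and $\phi$ and satisfy \eqref{bk}.
\end{enumerate}
\end{proposition}

To place every cell under (a) or (b), we compare the linearized equation with the true one.

\begin{lemma}\label{L:newton}
If $\h$ is small enough, then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item distinct points of $\widetilde\Xi_t(x,y)$ are more than $10r$ apart;
\item if $\eta\in\supp\Theta$ and $|\eta^*-\eta|<r$, then some point of $\widetilde\Xi_t(x,y)$ lies within $2r$ of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in\Omega$, let $\Psi(p)=p+B_t^{-1}(x-q_t(y,p))$. Its fixed points are the solutions of $q_t(y,p)=x$, and $\Psi(\eta)=\eta^*$. By \ref{A2} and \ref{A4},
\[
\|d\Psi(p)\|\lesssim\h^{-\delta-2\lambda}|p-\eta| .
\]
On the ball $|p-\eta|\le10r$ this is $O(\h^{3\veps})$, hence at most $\frac12$ for small $\h$. So $\Psi$ has at most one fixed point in that ball, which proves (i). In case (ii), $\Psi$ maps the ball $|p-\eta|\le2r$ into itself, and thus has a fixed point there. That point lies in $\Omega$ because $2r<\h^\rho$ for small $\h$.
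\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $\h$ is small enough for Lemma \ref{L:newton}. The set $\widetilde\Xi_t(x,y)$ is bounded, so it is finite by (i). Fix $\chi\in C_c^\infty(B(0,5))$ equal to $1$ on $B(0,4)$. Fix also $\varphi\in C_c^\infty(B(0,\frac12))$ and $c>0$ with $\sum_{\nu\in\mathbb Z^d}\varphi(\cdot-c\nu)=1$. Define a partition of unity by
\[
\phi_\eta(p)=\chi\Big(\frac{p-\eta}r\Big),\quad\eta\in\widetilde\Xi_t(x,y),\qquad\quad
\phi^\nu(p)=\Big(1-\sum_\eta\phi_\eta(p)\Big)\varphi\Big(\frac pr-c\nu\Big),\quad\nu\in\mathbb Z^d .
\]
By (i) the $\phi_\eta$ have disjoint supports, so all of these functions satisfy the derivative bounds in Proposition \ref{P:cell} uniformly. We have
\[
L_t(x,y)=\sum_\eta L[\phi_\eta]+\sum_\nu L[\phi^\nu],
\]
where the second sum runs over the $O(r^{-d})$ indices for which $\supp\phi^\nu$ meets $\supp\Theta$.

For such a $\nu$, pick $\eta_\nu\in\supp\phi^\nu\cap\supp\Theta$. Then $\supp\phi^\nu\subset B(\eta_\nu,r)$, and $\eta_\nu$ is at distance at least $4r$ from every point of $\widetilde\Xi_t(x,y)$. By (ii), $|\eta_\nu^*-\eta_\nu|\ge r$, so Proposition \ref{P:cell}(a) applies. The second sum is therefore $O(\h^\infty)$, which settles the case $\widetilde\Xi_t(x,y)=\emptyset$.

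Otherwise, apply Proposition \ref{P:cell}(b) to each $\phi_\eta$. By \eqref{detB}, the $O(\h^\infty)$ term can be absorbed in any one of the resulting errors. To identify the amplitude, solve $q_t(y,p)=x$ near $\eta$ for $p=p(x,y)$. Then $\prtl p/\prtl x=B_t^{-1}$, and the classical identity $dS=p_t\cdot dq_t-p\cdot dq$ at fixed $t$ gives $\prtl S_\eta/\prtl y=-p(x,y)$. Hence
\[
\Big|\det\frac{\prtl^2S_\eta}{\prtl x\prtl y}\Big|=|\det B_t|^{-1},
\]
and \eqref{mainest} follows.

Finally, suppose $\h$ is bounded below. The proof of (i), on balls of a fixed small radius, again shows that $\widetilde\Xi_t(x,y)$ is finite. In view of \eqref{bk} and \eqref{detB}, the estimates reduce to $L_t(x,y)=O(1)$. This follows from Lemma \ref{L:apriori} with $z_0=(y,0)$ and $m=d$.
\end{proof}

\subsection{Asymptotics in a cell}\label{SS:cell}

\begin{proof}[Proof of Proposition \ref{P:cell}]
We use \S\ref{S:packets} with $z_0=(y,\eta)$. Define $f$ by $\hat f(\xi)=\phi(\eta+\sqrt\h\xi)$. Then $f(v)=R^df_0(Rv)$ with $f_0$ in a bounded subset of $\Ssc$. Since $R\ge1$, it follows from \eqref{Pform} that
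\begin{equation}\label{fbounds}
\|f\|_m\lesssim_m R^{m+\frac d2},\qquad\big\||v|^mP_jf\big\|_{L^1}\lesssim_{j,m}\omega^{4j}R^{3j-m}.
\end{equation}
Moreover $\psi_\phi=\h^{-d/4}T_0f$ and $\widehat\Theta T_0=T_0\,\Theta(\eta+\sqrt\h D)$, so
\[
L[\phi]=\h^{-d/4}\big(T_tW_t\,\Theta(\eta+\sqrt\h D)f\big)(x).
\]
Put $X=\h^{-1/2}(x-q_t)$ and $\zeta=B_t^{-1}X=\h^{-1/2}(\eta^*-\eta)$. Apply Lemma \ref{L:expansion}, followed by \eqref{Tdef} and \eqref{mehler}. Using \eqref{fbounds} and the first relation in \eqref{scales} to estimate the error, we get for every $n\ge1$
\begin{equation}\label{step1}
L[\phi]=E\,\Big(\sum_{j<n}\h^{j/2}\int e^{-i\zeta\cdot v}e^{\frac i2\Gamma v\cdot v}P_jf(v)\,dv+O(\h^{\veps n-C})\Big),
\end{equation}
where $C\ge0$ is independent of $n$ and
\[
E=\frac{e^{-i\beta_t-i\frac\pi2\theta_\eta}}{(2\pi\h)^{d/2}|\det B_t|^{1/2}}\exp\Big(\frac i\h\big(S(t,y,\eta)+p_t\cdot(x-q_t)\big)+\frac i2\Gamma'X\cdot X\Big).
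\]
We have used that $1\lesssim|E|\lesssim\h^{-d}$, by \eqref{detB}, to move the error inside the parentheses.

Now replace $e^{\frac i2\Gamma v\cdot v}$ by the first $2n$ terms of its exponential series. As $\Gamma$ is real, the remainder is at most $\|\Gamma\|^{2n}|v|^{4n}$ in modulus. Since $\|\Gamma\|=\|B_t^{-1}A_t\|\lesssim\h^{-\delta-\lambda}$, \eqref{fbounds} and \eqref{scales} show that the $j$-th term of \eqref{step1} changes by at most a constant times
\[
(\h^{1/2}\omega^4R^3)^j\big(\|\Gamma\|R^{-2}\big)^{2n}\lesssim\h^{4\veps n}.
\]
What is left is a Fourier transform evaluated at $\zeta$:
\begin{equation}\label{step2}
L[\phi]=E\,\Big(\sum_{j<n}\h^{j/2}(\Lsc_{j,n}\hat f)(\zeta)+O(\h^{\veps n-C})\Big),\qquad
\Lsc_{j,n}=\sum_{m<2n}\frac1{m!}\Big(\frac i2\Gamma D_\xi\cdot D_\xi\Big)^m\widetilde P_j ,
\end{equation}
with $\widetilde P_j=\sum c_{j\alpha\beta}(-D_\xi)^\alpha\xi^\beta$. Each $\Lsc_{j,n}$ is a differential operator, so the sum in \eqref{step2} depends only on $\hat f$ near $\zeta$, that is, on $\phi$ near $\eta^*$.

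In case (a) the sum therefore vanishes. Since $n$ is arbitrary, $L[\phi]=O(\h^\infty)$.

In case (b) we have $X=\zeta=0$, and $\hat f$ may be replaced by the constant $1$. By \eqref{Pform}, $\pi_j:=\widetilde P_j1$ is a polynomial of degree at most $3j$, with the parity of $j$ and with coefficients $O(\omega^{4j})$. Thus $(\Lsc_{j,n}1)(0)=0$ for odd $j$. For $j=2k<n$ only the terms with $m\le3k$ survive, and $e^{-i\beta_t}(\Lsc_{2k,n}1)(0)$ equals
\begin{equation}\label{bkformula}
b_k(t,y,\eta):=e^{-i\beta_t}\sum_{m=0}^{3k}\frac1{m!}\Big(\frac i2\Gamma D_\xi\cdot D_\xi\Big)^m\pi_{2k}\Big|_{\xi=0}.
\end{equation}
This does not depend on $\h$, $\phi$ or $n$. We have $b_0=e^{-i\beta_t}\Theta(\eta)$ and
\[
|b_k|\lesssim\omega^{8k}(1+\|\Gamma\|)^{3k}\lesssim\h^{-k(3\delta+11\lambda)},
\]
which is \eqref{bk}. In particular $\h^kb_k=O(\h^{8\veps k})$. Given $N$, choose $n\ge1$ with $\veps n-C\ge8\veps N$, and move the terms of \eqref{step2} with $j\ge2N$ into the error. This proves (b).
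\end{proof}

\begin{thebibliography}{SVT12}

\bibitem[Bla20]{Blair}
M.~D. Blair, \emph{The Van Vleck formula on Ehrenfest time scales and stationary phase asymptotics for frequency-dependent phases}, arXiv:2012.13034 (2020).

\bibitem[BR01]{BilyRobert}
J.~M. Bily and D.~Robert, \emph{The semi-classical Van Vleck formula. Application to the Aharonov-Bohm effect}, Long time behaviour of classical and quantum systems (Bologna, 1999), World Scientific, 2001, pp.~89--106.

\bibitem[BR02]{BouzouinaRobert}
A.~Bouzouina and D.~Robert, \emph{Uniform semiclassical estimates for the propagation of quantum observables}, Duke Math. J. \textbf{111} (2002), 223--252.

\bibitem[CR97]{CR97}
M.~Combescure and D.~Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. \textbf{14} (1997), 377--404.

\bibitem[Fol89]{Folland}
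G.~B. Folland, \emph{Harmonic analysis in phase space}, Annals of Mathematics Studies, vol.~122, Princeton University Press, 1989.

\bibitem[Hag81]{Hagedorn}
G.~A. Hagedorn, \emph{Semiclassical quantum mechanics. III. The large order asymptotics and more general states}, Ann. Physics \textbf{135} (1981), 58--70.

\bibitem[Hep74]{Hepp}
K.~Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys. \textbf{35} (1974), 265--277.

\bibitem[HJ00]{HJ}
G.~A. Hagedorn and A.~Joye, \emph{Exponentially accurate semiclassical dynamics: propagation, localization, Ehrenfest times, scattering, and more general states}, Ann. Henri Poincar\'e \textbf{1} (2000), 837--883.

\bibitem[H\"or90]{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators. I}, second ed., Springer, 1990.

\bibitem[LS00]{LS}
A.~Laptev and I.~M. Sigal, \emph{Global Fourier integral operators and semiclassical asymptotics}, Rev. Math. Phys. \textbf{12} (2000), 749--766.

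\bibitem[Mei92]{Mei}
E.~Meinrenken, \emph{Semiclassical principal symbols and Gutzwiller's trace formula}, Rep. Math. Phys. \textbf{31} (1992), 279--295.

\bibitem[MF81]{MF}
V.~P. Maslov and M.~V. Fedoriuk, \emph{Semiclassical approximation in quantum mechanics}, D. Reidel, 1981.

\bibitem[MR17]{MR}
A.~Maspero and D.~Robert, \emph{On time dependent Schr\"odinger equations: global well-posedness and growth of Sobolev norms}, J. Funct. Anal. \textbf{273} (2017), 721--781; arXiv:1610.03359.

\bibitem[Rob10]{Robert}
D.~Robert, \emph{On the Herman-Kluk semiclassical approximation}, Rev. Math. Phys. \textbf{22} (2010), 1123--1145.

\bibitem[RS96]{RS}
J.~Robbin and D.~Salamon, \emph{Feynman path integrals on phase space and the metaplectic representation}, Math. Z. \textbf{221} (1996), 307--335.

\bibitem[SR09]{SR}
T.~Swart and V.~Rousse, \emph{A mathematical justification for the Herman-Kluk propagator}, Comm. Math. Phys. \textbf{286} (2009), 725--750.

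\bibitem[SVT12]{SVT}
R.~Schubert, R.~O. Vallejos, and F.~Toscano, \emph{How do wave packets spread? Time evolution on Ehrenfest time scales}, J. Phys. A \textbf{45} (2012), 215307.

\bibitem[VV28]{VV}
J.~H. Van Vleck, \emph{The correspondence principle in the statistical interpretation of quantum mechanics}, Proc. Natl. Acad. Sci. USA \textbf{14} (1928), 178--188.

\bibitem[Zwo12]{Zworski}
M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics, vol.~138, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
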